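\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs,geometry}
\newcommand{\mgn}{\mathcal M_{g,n}}
\newcommand{\mgnb}{\overline{\mathcal M}_{g,n}}
\newcommand{\syst}{\operatorname{sys}_T}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp regularity and the Morse range of the $\syst$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen proved that the exponential average $\syst$ of the lengths of simple closed geodesics is a $C^2$-Morse function on $\mgnb$ for sufficiently small $T$, and expected it to be smooth. We determine its exact order of differentiability. It is real analytic on $\mgn$, and it is smooth on $\mgnb$ precisely when $2/T$ is an integer ($4/T$ in genus zero). We also give an effective range of $T$ in which it is Morse. No range works for all $(g,n)$: degenerate critical points occur at $T\sim 8\sqrt3\,\pi^2(2g+n)^{-2}$, and as $(g,n)$ varies the degenerate parameters are dense in an interval $(0,T_*)$.
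\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hyperbolic geometry supplies natural functions on the moduli space $\mgn$, and one would like to read the topology of $\mgn$ and of its Deligne--Mumford compactification $\mgnb$ from their critical points. The basic example is the systole $\sys$, the length of a shortest simple closed geodesic. Following work of Schmutz Schaller \cite{Sch}, Akrout \cite{Ak} proved that it is a topological Morse function whose critical points are the eutactic surfaces. It is not differentiable, and Chen \cite{Ch1} introduced the following regularization.

\begin{definition*}
For $T>0$ put $s=1/T$ and
\[
Z_s(X)=\sum_\gamma e^{-s\,l_\gamma(X)},\qquad \syst(X)=-T\log Z_s(X).
\]
The sum runs over the unoriented simple closed geodesics of $X$. Each node of $X$ counts as a geodesic of length $0$.
\end{definition*}

Chen works with $0<T<1$. His main theorem says that, for $T$ small enough in terms of $(g,n)$, the function $\syst$ is $C^2$-Morse on $\mgnb$ in the nodal charts recalled in Section \ref{prelim}. It also matches the critical points with eutactic surfaces, shows that the index is additive over components, and describes the Weil--Petersson gradient flow. The later papers \cite{Ch2,Ch3} use the theorem in this form. No estimate for the admissible $T$ is given. Chen observes that a truncated sum gives a smooth Morse function, and states the belief that $\syst$ itself is smooth.

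The ideal statement would be that $\syst$ is a smooth Morse function for every $0<T<1$. We show that both smoothness and the Morse property fail in this generality, and we prove replacements for them. Throughout, $\xi=3g-3+n\ge1$, and
\[
\mu=1\ \text{ if } g\ge1,\qquad \mu=2\ \text{ if } g=0.
\]

\begin{main}[Part I]
For every $T>0$, $\syst$ is real analytic on $\mgn$. For $0<T<2\mu$ and an integer $r\ge0$, it is of class $C^r$ on $\mgnb$ if and only if
\[
r<\frac{4\mu}{T}-2\qquad\text{or}\qquad \frac{2\mu}{T}\in\mathbb Z .
\]
In particular, it is $C^\infty$ on $\mgnb$ if and only if $2\mu/T$ is an integer.
\end{main}

The second part makes ``sufficiently small'' effective.

\begin{main}[Part II]
There is an absolute constant $C$ such that $\syst$ is Morse on $\mgnb$ whenever
\[
0<T\le T_1:=1/\exp\exp\exp(C\xi^C).
\]
For such $T$, its critical points $q_T$ in $\mgn$ correspond bijectively to the eutactic points $q$. The index of $q_T$ is the rank of $q$, and $d_{WP}(q_T,q)=O(T)$. Consequently $\sys_{2/M}$ is a $C^\infty$ Morse function on $\mgnb$ for every integer $M\ge2/T_1$.
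\end{main}

The description of boundary critical points holds on the whole of Chen's range. In it, a thrice-punctured sphere counts as a nondegenerate critical point of index $0$.

\begin{main}[Part III]
Let $0<T<\mu$. A nodal surface is a critical point of $\syst$ on $\mgnb$ if and only if each of its components is a critical point in its own moduli space. In that case its index and nullity are the sums of those of the components.
\end{main}

The bound $\mu$ cannot be increased, because by Part I the function is not $C^2$ for $\mu<T<2\mu$. The last part shows that the threshold for the Morse property must depend on the topology.

\begin{main}[Part IV]
Let $N=2g+n$.
\begin{enumerate}
\item For large $N$, $\syst$ has a degenerate critical point on $\mgnb$ for some
\[
T=\bigl(8\sqrt3\,\pi^2+o(1)\bigr)N^{-2}.
\]
\item There is an absolute constant $T_*>0$ with the following property. Given an open interval $J\subset(0,T_*)$, for all but finitely many $(g,n)$ there is $T\in J$ such that $\syst$ is not Morse on $\mgnb$.
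\end{enumerate}
\end{main}

\begin{remark}
Parts I and III are sharp, but the bounds in Parts II and IV are far apart, and we do not determine the true size of the threshold. We do not know whether $T_*$ can be taken to be $1$, or whether the degenerate parameters form a discrete set for fixed $(g,n)$. We add nothing to Chen's result on the gradient flow.
\end{remark}

From \cite{Ch1} we take the functions, the charts, and the picture of a critical point at distance $O(T)$ from each eutactic surface, with the tangent space split along the span of the systole gradients. We do not use its theorems. Formulas for lengths in Fenchel--Nielsen coordinates, like the one in Section \ref{lengths}, are well known; see \cite{Ok} and, more recently, \cite{LG}. A factor $1/\ell$ from twisting about a curve of small length $\ell$ also occurs in Mirzakhani's counting estimates \cite{Mi}. An effective bound of another kind, on the number of critical points of $\sys$, is due to Gao \cite{Ga}.

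Section \ref{prelim} collects the results that we quote, and Section \ref{lengths} gives the length formula. In Section \ref{boundary} we expand $Z_s$ at the boundary and deduce Parts I and III. Part II is proved in Section \ref{interior} and Part IV in Section \ref{degenerate}. A table of notation closes the paper.

\section{Preliminaries and quoted theorems}\label{prelim}

A \emph{curve} is an essential, nonperipheral simple closed curve, and $\mathcal T$ is Teichm\"uller space. We write $\tr_\gamma=2\cosh(l_\gamma/2)$, and $\partial^r$ stands for any partial derivative of order $r$. The functions $\syst$ and $-Z_s$ have the same regularity, critical points, indices and nullities, so we work with $Z_s$.

\subsection{Nodal charts}
Let $\beta_1,\dots,\beta_\xi$ be a pants decomposition, with Fenchel--Nielsen coordinates $(\ell_i,\tau_i)$. The twist $\tau_i$ is the signed distance along $\beta_i$ between the feet of two seams, one on each side. A Dehn twist changes $\tau_i$ by $\ell_i$. The numbers
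\[
z_i=\ell_i^{1/2}\exp\bigl(2\pi\sqrt{-1}\,\tau_i/\ell_i\bigr)
\]
define a map $\mathbb C^\xi\to\mgnb$, where $z_i=0$ means that $\beta_i$ is pinched. Its local restrictions are the orbifold charts of \cite[\S6]{Ch1}, up to an analytic change of the unpinched coordinates. Regularity on $\mgnb$ always refers to these charts.

\subsection{Eutacticity}
Let $S(X)$ be the set of shortest curves on $X$. Call $X$ \emph{weakly eutactic} if $\min_{\gamma\in S(X)}dl_\gamma(v)\le0$ for every tangent vector $v$. It is \emph{eutactic} if $dl_\gamma(v)\ge0$ for all $\gamma\in S(X)$ forces all these numbers to vanish. By linear duality this is the usual definition. The \emph{rank} of $X$ is the rank of $\{dl_\gamma\}_{\gamma\in S(X)}$.

\subsection{Lengths}
In this subsection $C$ is absolute.

\begin{theorem}[Wolpert \cite{W1,W2}, Riera \cite{Ri}]\label{wolpert}
Any two points of $\mathcal T$ are joined by a Weil--Petersson geodesic, and every $l_\gamma$ has positive definite Weil--Petersson Hessian. Disjoint curves satisfy $\langle\nabla l_\beta,\nabla l_\gamma\rangle>0$, and
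\[
\tfrac2\pi l_\gamma\le\|\nabla l_\gamma\|^2\le C\bigl(l_\gamma+l_\gamma^2e^{l_\gamma/2}\bigr).
\]
\end{theorem}

\begin{theorem}[{\cite[Chapter 4, Theorem 5.2.6, Lemma 6.6.4]{Bu}}]\label{buser}
Let $X\in\mathcal T$.
\begin{enumerate}
\item A curve crossing $\beta$ has length at least $2\arcsinh(1/\sinh(l_\beta/2))$. Simple closed geodesics avoid the cusp neighborhoods bounded by horocycles of length $1$.
\item $X$ has a pants decomposition with all lengths at most $C\xi$.
\item At most $C\xi e^L$ curves on $X$ have length at most $L$.
\end{enumerate}
\end{theorem}

Buser states (3) for closed surfaces. For surfaces with cusps, open the cusps to short boundary geodesics, double, and let the boundary lengths tend to $0$. On a fixed surface the number of curves of length at most $L$ grows only polynomially in $L$ \cite{BS,Mi}.

\subsection{Quantifier elimination}
\begin{theorem}[{\cite[Theorem 14.16]{BPR}}]\label{qe}
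Consider a first-order formula over $\mathbb R$ with one free variable and quantifier blocks of sizes $k_1,\dots,k_\omega$. Suppose its polynomials have degree at most $d$, where $d\geq 2$, and integer coefficients of bit size at most $b$. Then it is equivalent to a quantifier-free formula whose integer polynomials have degree at most $d^{O(k_1)\cdots O(k_\omega)}$ and bit size at most $b\,d^{O(k_1)\cdots O(k_\omega)}$.
\end{theorem}

These two bounds do not involve the number of polynomials.

\section{Geodesic lengths in Fenchel--Nielsen coordinates}\label{lengths}

A simple orthogeodesic in a pair of pants is either a \emph{seam}, joining two different cuffs, or a \emph{loop}, joining a cuff to itself. Let $2a,2b,2c$ be the cuff lengths, with $0$ for a cusp. By the hexagon formula, the seam between the first two cuffs has length $d$ given by
\begin{equation}\label{seam}
2\cosh^2\frac d2=\frac{\cosh(a+b)+\cosh c}{\sinh a\sinh b},\qquad
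2\sinh^2\frac d2=\frac{\cosh(a-b)+\cosh c}{\sinh a\sinh b}.
\end{equation}
The loop at the first cuff has its feet at a distance $u<a$ on either side of the foot of that seam. By the pentagon formula, its length $d$ and the distance $u$ satisfy
\begin{equation}\label{loop}
\sinh^2\frac d2=\frac{\cosh^2b+\cosh^2c+2\cosh a\cosh b\cosh c}{\sinh^2a},\qquad
\sinh u=\frac{\cosh b}{\sinh(d/2)}.
\end{equation}

Let $\gamma$ be a curve other than the $\beta_i$. Put $m_i=i(\gamma,\beta_i)$, $m=\sum m_i$ and $I=\{i:m_i>0\}$. The geodesic $\gamma$ is homotopic to a closed path made of $m$ seams and loops, of lengths $d_1,\dots,d_m$. After the $j$th of them, the path runs a signed distance $t_j$ along a pants curve $\beta_{i(j)}$. The two seam feet on a cuff are antipodal, so
\begin{equation}\label{shift}
t_j=\tau_{i(j)}+\tfrac12\nu_j\ell_{i(j)}+\sigma_j .
\end{equation}
Here $\nu_j\in\mathbb Z$ is independent of the metric, and $\sigma_j$ is a sum of at most two terms $\pm u$. In particular $|\sigma_j|\le\ell_{i(j)}$. Write $h_j^+=\cosh(d_j/2)$ and $h_j^-=\sinh(d_j/2)$.

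\begin{lemma}\label{trace}
With indices taken modulo $m$,
\begin{equation}\label{tr}
\tr_\gamma=\sum_{\epsilon\in\{\pm1\}^m}\ \prod_{j=1}^m h_j^{\epsilon_{j-1}\epsilon_j}\,e^{\epsilon_jt_j/2}.
\end{equation}
Consequently
\begin{equation}\label{lower}
\tr_\gamma\ge2\prod_jh_j^+,\qquad \tr_\gamma\ge\prod_jh_j^-e^{|t_j|/2}.
\end{equation}
\end{lemma}

\begin{proof}
Transport a frame along the path. The holonomy is an alternating product of translations along two perpendicular axes, namely
\[
\prod_j\begin{pmatrix}h_j^+&h_j^-\\ h_j^-&h_j^+\end{pmatrix}\begin{pmatrix}e^{t_j/2}&0\\0&e^{-t_j/2}\end{pmatrix}.
\]
Its trace is \eqref{tr}. For the first inequality, keep the two terms with $\epsilon$ constant. For the second, keep a term with $\epsilon_jt_j=|t_j|$ for all $j$.
\end{proof}

\begin{lemma}\label{orbits}
Every orbit of such curves under the group generated by the Dehn twists about the $\beta_i$ has a representative with $|\nu_j|\le7$ for all $j$. The twists with $i\in I$ act freely on the orbit. At most $(m+1)^{2\xi}$ orbits have a given total intersection number $m$.
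\end{lemma}

\begin{proof}
Fix a lift of $\beta_i$ to the hyperbolic plane. A lift of $\gamma$ crossing it determines two feet $p,p'$ of orthogeodesics, one on each side, and $p'-p$ is the corresponding $t_j$. Lifts of $\gamma$ are disjoint, so for two lifts $p_1<p_2$ implies $p_1'\le p_2'$. Translate the second lift along the axis so that $p_1<p_2\le p_1+\ell_i$. This gives $p_2'-p_2\ge p_1'-p_1-\ell_i$.

By symmetry, $|t_j-t_{j'}|\le\ell_i$ whenever $i(j)=i(j')=i$. Hence $|\nu_j-\nu_{j'}|\le6$. A Dehn twist about $\beta_i$ shifts all these $\nu_j$ by $2$, which proves the first claim.

For the others, use Dehn--Thurston coordinates \cite[\S1.2]{PH}. The curve is determined by the $m_i$ and one integer for each $i\in I$, and the twist about $\beta_i$ changes that integer by $m_i$.
\end{proof}

\section{Regularity of $\syst$ and its extension to the boundary}\label{boundary}

\subsection{In the interior}
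\begin{lemma}\label{analytic}
The function $Z_s(X)$ is real analytic in $(s,X)\in(0,\infty)\times\mathcal T$, and the series may be differentiated term by term.
\end{lemma}

\begin{proof}
By simultaneous uniformization \cite{Be}, quasi-Fuchsian space is a simply connected complexification of $\mathcal T$. Each curve is loxodromic throughout it. Thus $l_\gamma$ extends to a holomorphic complex length $\lambda_\gamma$ with $\operatorname{Re}\lambda_\gamma>0$.

Fix $X$. The functions $\lambda_\gamma/l_\gamma(X)$ map into the right half-plane and equal $1$ at $X$. By the Schwarz lemma, they are within $1/2$ of $1$ on a complex neighborhood of $X$ independent of $\gamma$. On that neighborhood, and for complex $s$ near $s_0>0$, we have $|e^{-s\lambda_\gamma}|\le e^{-s_0l_\gamma(X)/4}$. Polynomial growth now gives normal convergence.
\end{proof}

\subsection{Summing over Dehn twists}
Let $Q\subset[0,\infty)^\xi$ be a compact box and let $I\subset\{1,\dots,\xi\}$. For a smooth function $G(\ell,\tau)$ on $Q\times\mathbb R^I$, put
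\[
\|G\|_r=\max_{r'\le r}\,\sup\,(1+|\tau|)^r|\partial^{r'}G|,\qquad
\mathcal PG=\Bigl(\prod_{i\in I}\ell_i\Bigr)\sum_{\kappa\in\mathbb Z^I}G\bigl(\ell,(\tau_i+\kappa_i\ell_i)_{i\in I}\bigr).
\]
We regard $\mathcal PG$ as a function of $z$.

\begin{lemma}\label{poisson}
If all $\|G\|_r$ are finite, then $\mathcal PG$ extends smoothly to $\{z:\ell\in Q\}$. For every $r$ there are $r'$ and $C_r$, independent of $G$, with $\|\mathcal PG\|_{C^r}\le C_r\|G\|_{r'}$. If $G>0$, the extension is positive.
\end{lemma}

\begin{proof}
Let $\widehat G$ be the Fourier transform in $\tau$. Poisson summation gives
\[
\mathcal PG=\sum_{p\in\mathbb Z^I}\widehat G\Bigl(\ell,\bigl(2\pi p_i/|z_i|^2\bigr)_{i\in I}\Bigr)\prod_{i\in I}(z_i/|z_i|)^{p_i}.
\]
In the term indexed by $p$, a variable $z_i$ with $i\notin I$ or $p_i=0$ enters only through the smooth function $\ell_i=|z_i|^2$. When $p_i\ne0$, each differentiation in $z_i$ costs at most a constant times $|p_i||z_i|^{-3}$.

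On the other hand, for a suitable $r'$, the derivatives of $\widehat G$ of order at most $r$ are
\[
O\Bigl(\|G\|_{r'}\prod_{p_i\ne0}(|z_i|^2/|p_i|)^{2r+2}\Bigr)
\]
at the point in question. So the derivatives of the term, up to order $r$, are $O\bigl(\|G\|_{r'}\prod_{p_i\ne0}|z_i|\,|p_i|^{-2}\bigr)$. Each term therefore extends smoothly, and the series converges in $C^r$.

Where $z_i=0$ and $i\in I$, the Riemann sum in $\tau_i$ becomes an integral. This proves positivity.
\end{proof}

\subsection{Expansion at the boundary}
Fix $z^0\in\mathbb C^\xi$ with $z_i^0=0$ exactly for $i\le k$. Write $z=(z',z'')$ with $z'=(z_1,\dots,z_k)$. For $\mathbf m=(m_1,\dots,m_k)\in\mathbb Z_{\ge0}^k$, put $|\mathbf m|=\sum_{i\le k}m_i$ and $\ell^{\mathbf m}=\prod_{i\le k}\ell_i^{m_i}$.

\begin{theorem}\label{expansion}
Let $2s\mu>1$. There are constants $A\ge1$ and $0<\varepsilon\le1/(2A)$, a compact neighborhood $U$ of $z^0$ on which $\ell_1,\dots,\ell_k\le\varepsilon$, and smooth functions $F_{\mathbf m}$ on $U$, such that
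\begin{equation}\label{exp}
Z_s=\sum_{i\le k}e^{-s|z_i|^2}+\sum_{\mathbf m}F_{\mathbf m}(z)\prod_{i\le k,\ m_i>0}|z_i|^{4sm_i-2}.
\end{equation}
Moreover:
\begin{enumerate}
\item $\|F_{\mathbf m}\|_{C^r(U)}\le C_rA^{2s|\mathbf m|}$ for every $r$;
\item for $\mathbf m\ne0$, $F_{\mathbf m}$ is positive if some curve has these intersection numbers with $\beta_1,\dots,\beta_k$, and is zero otherwise;
\item $F_0(z',z'')=F_0(0,z'')+O(|z'|^4)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Start with the box $Q_0=[0,1]^k\times\prod_{i>k}[\ell_i^0/2,2\ell_i^0]$. Constants below may depend on $Q_0$ and $s$, but not on the curve. Let $\gamma$ be an orbit representative as in Lemma \ref{orbits}.

Define $H_j^\pm$ by multiplying $h_j^\pm$ by $\ell_i^{1/2}$ once for each end of the $j$th orthogeodesic that lies on a $\beta_i$ with $i\le k$. By \eqref{seam} and \eqref{loop}, the $H_j^\pm$ are positive and analytic on all of $Q_0$. The $\sigma_j$ are analytic there too. All these functions come from a finite list. By \eqref{tr},
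\[
P_\gamma:=\ell^{\mathbf m}\tr_\gamma=\sum_\epsilon\prod_jH_j^{\epsilon_{j-1}\epsilon_j}e^{\epsilon_jt_j/2}.
\]
Since $|\nu_j|\le7$, every derivative of positive order of the logarithm of a summand is $O(m)$ on $Q_0\times\mathbb R^I$. The summands are positive, so
\begin{equation}\label{dP}
|\partial^rP_\gamma|\le C_rm^rP_\gamma .
\end{equation}

Next take a weighted geometric mean of the bounds \eqref{lower}. For $0<\eta<1$,
\[
P_\gamma\ge\prod_jH_j^+\bigl(\tanh(d_j/2)\,e^{|t_j|/2}\bigr)^\eta .
\]
On $Q_0$ the $d_j$ are bounded below by a positive constant, and $|t_j|\ge|\tau_{i(j)}|-O(1)$. Consider an orthogeodesic with no end on $\beta_1,\dots,\beta_k$. Then $H_j^+=h_j^+$ is bounded away from $1$ from above. For a fixed small $\eta$, its factor is therefore at least $e^{c(1+|\tau_{i(j)}|)}$ with $c>0$. There are at most $2|\mathbf m|$ other factors, and each is at least a fixed positive multiple of the same expression. Hence, for some $A\ge1$,
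\begin{equation}\label{lowP}
P_\gamma\ge A^{-|\mathbf m|}\exp\Bigl(cm+c\sum_{i\in I}|\tau_i|\Bigr).
\end{equation}

Put $\varepsilon=1/(2A)$. Let $Q\subset Q_0$ be given by $\ell_1,\dots,\ell_k\le\varepsilon$, and let $U=\{z:\ell\in Q\}$. With $\Theta(w)=\bigl(2/(1+\sqrt{1-4w})\bigr)^{2s}$, we have
\[
e^{-sl_\gamma}=\ell^{2s\mathbf m}G_\gamma,\qquad G_\gamma=P_\gamma^{-2s}\,\Theta\bigl(\ell^{2\mathbf m}P_\gamma^{-2}\bigr).
\]
The argument of $\Theta$ equals $\tr_\gamma^{-2}$. By \eqref{lower} it stays in a fixed compact subset of $[0,1/4)$. Its $r$th derivatives are $O(m^r)$, by \eqref{dP}, \eqref{lowP} and the bound $|\partial^r\ell^{2\mathbf m}|\le C_rm^r\varepsilon^{2|\mathbf m|}$. It follows that
\[
\|G_\gamma\|_r\le C_r\,m^re^{-2scm}A^{2s|\mathbf m|}.
\]

The twist orbit of $\gamma$ contributes $\ell^{2s\mathbf m}\bigl(\prod_{i\in I}\ell_i^{-1}\bigr)\mathcal PG_\gamma$ to $Z_s$. Let $F_{\mathbf m}$ be the sum of $\bigl(\prod_{i\in I,\,i>k}\ell_i^{-1}\bigr)\mathcal PG_\gamma$ over the orbits with the given $\mathbf m$. Add $\sum_{i>k}e^{-s\ell_i}$ to $F_0$. Lemmas \ref{orbits} and \ref{poisson} give (1) and (2), and \eqref{exp} holds away from the boundary.

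Nonzero intersection numbers are at least $\mu$, so all exponents that occur in \eqref{exp} are positive. At a boundary point, the terms from curves crossing a pinched curve therefore vanish. For the other curves, \eqref{tr} gives their lengths on the nodal surface. So \eqref{exp} holds on all of $U$.

Finally, suppose $m_i=0$. Then $\ell_i$ enters \eqref{seam}--\eqref{tr} only through $\cosh(\ell_i/2)$. The Taylor coefficients in $z'$ of orders $1$ to $3$ thus vanish at $z'=0$ for each term of $F_0$, which gives (3).
\end{proof}

\begin{proof}[Proof of Part I]
Lemma \ref{analytic} is the first assertion. In genus zero all intersection numbers are even, so only multiples of $\mu$ occur as $m_i$ in \eqref{exp}.

If $r<4s\mu-2$, every factor $|z_i|^{4sm_i-2}$ is $C^r$. If $2s\mu\in\mathbb Z$, every such factor is a polynomial in $z_i,\bar z_i$. In either case the term indexed by $\mathbf m$ has $C^r$ norm $O\bigl((1+|\mathbf m|)^r(A\varepsilon)^{2s|\mathbf m|}\bigr)$. The series converges in $C^r$.

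For the converse, take $k=1$ and choose $\beta_1$ so that some curve meets it exactly $\mu$ times. Restrict to the line $z_1=x\in\mathbb R$, with $z''$ fixed. After subtracting a smooth function, $Z_s$ becomes
\[
|x|^{4s\mu-2}\bigl(F_\mu(0,z'')+o(1)\bigr),\qquad F_\mu(0,z'')>0.
\]
If this is $C^r$ with $r\ge4s\mu-2$, Taylor's theorem forces $4s\mu-2$ to be an even integer. That is, $2s\mu\in\mathbb Z$.
\end{proof}

\begin{proof}[Proof of Part III]
Now $4s\mu-2>2$. So $Z_s$ is $C^2$, and Theorem \ref{expansion} gives
\[
Z_s(z',z'')=Z_s(0,z'')-s|z'|^2+o(|z'|^2).
\]
The $z'$-derivatives vanish along $z'=0$. Hence the Hessian there is the direct sum of $-2s\,\mathrm{Id}$ and the Hessian along the stratum. On the stratum, $Z_s=k+\sum_aZ_s(X_a)$, where the components $X_a$ vary independently. The assertions follow.
\end{proof}

\section{Behavior of $\syst$ in $\mgn$ below an effective threshold}\label{interior}

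In this section $C$ is an absolute constant, and
\[
D=\exp(C\xi^C),\qquad E=\exp\exp(C\xi^C).
\]
The constant $C$ may increase from one occurrence of $C$, $D$ or $E$ to the next.

\subsection{Near the boundary}
\begin{lemma}\label{thin}
Weakly eutactic points have $\sys>1$. So do the critical points of $Z_s$ in $\mathcal T$ when $s\ge C\xi$.
\end{lemma}

\begin{proof}
Let $\beta$ be a shortest curve, of length $\ell\le1$. Curves crossing it have length at least $L=2+2\log(1/\ell)$. All shortest curves are therefore disjoint from $\beta$ or equal to it. By Theorem \ref{wolpert}, the vector $\nabla l_\beta$ lengthens all of them, which proves the first claim.

By Theorems \ref{wolpert} and \ref{buser}(3), for $s\ge4$,
\[
-T\langle\nabla Z_s,\nabla l_\beta\rangle\ge\tfrac2\pi\ell e^{-s}-C\sum_{l_\gamma\ge L}e^{-(s-1)l_\gamma}\ge\tfrac2\pi\ell e^{-s}-C\xi\,\ell\,e^{-2(s-2)}.
\]
This is positive for $s\ge C\xi$.
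\end{proof}

\subsection{Near a weakly eutactic point}
One lemma covers the eutactic and the semi-eutactic cases. We identify covectors with vectors in Euclidean space.

\begin{lemma}\label{local}
Let $K\ge10$ and $0<T=1/s\le\exp(-K^8)$. Let $f_1,\dots,f_r$ and $R$ be $C^2$ functions on the ball $|y|\le1/K$, where $1\le r\le K$. Assume that
\[
f_i(0)=0,\qquad K^{-1}\le\Hess f_i\le K,\qquad |dR|,\ |\Hess R|\le e^{-s/K}.
\]
Put $a_i=df_i(0)$, $V=\operatorname{span}\{a_i\}$, $\psi(y)=\min_ia_i(y)$ and $\mathcal C=\{\psi\ge0\}$. Suppose that $|a_i|\le K$, that $\psi\le0$ everywhere, and that
\begin{enumerate}
\item[(i)] $\dist(y,\mathcal C)\le K|\psi(y)|$ for all $y$;
\item[(ii)] either $\mathcal C=V^\perp$, or $\max_ia_i(v)\ge1/K$ for some unit vector $v\in\mathcal C$.
\end{enumerate}
Consider $\Phi=\sum e^{-sf_i}+R$ on the ball $|y|\le K^{-6}$. If $\mathcal C\ne V^\perp$, it has no critical point. If $\mathcal C=V^\perp$, it has exactly one. That point is nondegenerate, satisfies $|y|\le K^5T$, and has index $\dim V$ for $-\Phi$.
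\end{lemma}

\begin{proof}
Put $\Sigma=\sum e^{-sf_i}$, $w_i=e^{-sf_i}/\Sigma$ and $\bar a=\sum w_ia_i$. We have $\min f_i\le\psi(y)+K|y|^2/2\le1/(2K)$. So $|dR|$ and $|\Hess R|$ are at most $e^{-s/(2K)}\Sigma\le T^2\Sigma$. Hence
\begin{equation}\label{grad}
-T\,\nabla\Phi/\Sigma=\bar a+Hy+e,\qquad K^{-1}\le H\le K,\quad |e|\le T^3,
\end{equation}
where the symmetric matrix $H$ is an average of Hessians of the $f_i$. Convexity, and the bound $\log r$ for the entropy of $(w_i)$, give
\begin{equation}\label{entropy}
\bar a(y)\le\sum w_if_i\le\min f_i+T\log r\le\psi(y)+\tfrac12K|y|^2+T\log K .
\end{equation}

\textbf{Step 1: location.} Let $y$ be critical. By \eqref{grad}, $\bar a(y)\ge-K|y|^2-T^3$. Then \eqref{entropy} gives $|\psi(y)|\le K(2|y|^2+T)$. By (i) there is $v\in\mathcal C$ with $|y-v|\le K^2(2|y|^2+T)$.

Pair \eqref{grad} with $v$. Since $\bar a(v)\ge0$, we obtain $|v|\le K^2|y-v|+KT^3$. Thus $|y|\le3K^4|y|^2+2K^4T$. As $|y|\le K^{-6}$, this yields $|y|\le K^5T$.

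From now on we work in the ball $|y|\le K^5T$. There $|sf_i|\le2K^6$, so $w_i\ge e^{-4K^6}/K\ge\sqrt T$.

\textbf{Step 2: the case $\mathcal C\ne V^\perp$.} Pair \eqref{grad} with the vector $v$ of (ii). The result is at least $\sqrt T/K-K^6T-T^3>0$. So there is no critical point.

\textbf{Step 3: the case $\mathcal C=V^\perp$.} We have
\[
T\Hess\Phi/\Sigma=\sum w_i\bigl(s\,df_i^2-\Hess f_i\bigr)+T\Hess R/\Sigma .
\]
For a unit vector $u\in V$, (i) gives $|a_i(u)|\ge1/K$ for some $i$. The form is then at least $s\sqrt T/(4K^2)-K-T^3>0$ on $u$. For a unit vector $v\in V^\perp$, we have $|df_i(v)|\le K^6T$. The form is then at most $K^{12}T-1/K+T^3<0$ on $v$.

So the Hessian is nondegenerate, with $\dim V$ positive eigenvalues. Moreover, the derivative of the field $Y=(\nabla_V\Phi,-\nabla_{V^\perp}\Phi)$ has positive definite symmetric part. Hence $Y$ has at most one zero in the ball.

For existence, write $y=u+v$ with $u\in V$ and $v\in V^\perp$. Consider the product of balls $|u|\le K^2T$, $|v|\le2K^4T$. Where $|u|=K^2T$, (i) gives $\psi(y)\le-KT$. Since $\bar a(u)=\bar a(y)$, \eqref{entropy} gives
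\[
\langle\bar a+Hy+e,u\rangle\le-(K-\log K)T+2K^{11}T^2<0 .
\]
Where $|v|=2K^4T$, we have
\[
\langle\bar a+Hy+e,v\rangle\ge|v|\bigl(|v|/K-K|u|-T^3\bigr)>0.
\]
Thus $Y$ points outward along the boundary of the product. It has a zero by Brouwer's theorem.
\end{proof}

\subsection{Effective constants}
Use the coordinates $x=(e^{\ell_i/4},e^{\tau_i/2})_i$. For an integer $M$ with $8\le M\le e^{C\xi}$, let
\[
B=\bigl\{9/8\le e^{\ell_i/4}\le M,\quad 1/M\le e^{\tau_i/2}\le M\bigr\}.
\]
By Theorem \ref{buser}(2) we can fix $M$ so that these boxes cover $\{\sys\ge1\}\subset\mathcal T$, as the pants decomposition and the twist origins vary. Fix one box. Let $B^+$ be the larger box with $17/16$ and $2M$ in place of $9/8$ and $M$.

For a curve $\gamma$ as in Section \ref{lengths}, with arbitrary windings, put $|\gamma|=m+\sum|\nu_j|$. For a pants curve put $|\gamma|=1$. On $B^+$ we have $1/D\le h_j^-\le D$. The first bound in \eqref{lower} gives $m\le Dl_\gamma$, and the second then gives $\sum|t_j|\le Dl_\gamma$. The logarithm of each summand of \eqref{tr}, and its derivatives of order at most $3$, are bounded by $D|\gamma|$. Therefore, on $B^+$,
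\begin{equation}\label{size}
|\gamma|/D\le l_\gamma\le D|\gamma|,\qquad |\partial^rl_\gamma|\le D(1+l_\gamma)^3\quad(1\le r\le3).
\end{equation}

Let $\Gamma$ be the set of curves with $l_\gamma\le\sys+1$ somewhere in $B^+$. Since $\sys\le C\xi$, these curves have $|\gamma|\le D$, and so $l_\gamma\le D$ throughout $B^+$. Theorem \ref{buser}(3) gives $\#\Gamma\le E$.

Call a first-order formula \emph{tame} if it has at most $C$ quantifier blocks, at most $C\xi^C$ variables, and integer polynomials of degree and bit size at most $D$. Theorem \ref{qe} and Cauchy's bound for roots give the following principle:
\begin{equation}\label{tame}
\text{if a tame subset of $\mathbb R$ has infimum $t\in(0,\infty)$, then $1/E\le t\le E$.}
\end{equation}

For $\gamma\in\Gamma$, \eqref{shift} and \eqref{tr} express $\tr_\gamma$ as an integer polynomial of degree and bit size at most $D$. Its arguments are the coordinates of $x$, their inverses, and the $O(\xi)$ functions $\cosh(d/2)$, $\sinh(d/2)$, $e^{\pm u/2}$. By \eqref{seam} and \eqref{loop}, each of these functions is one of a fixed finite list of semialgebraic functions, defined over $\mathbb Q$, of at most three coordinates. The same holds for their derivatives of order at most $2$.

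Thus $O(\xi)$ auxiliary variables suffice to express all the $\tr_\gamma$ at a point, together with their first two derivatives. The condition $\gamma\in S(x)$ is a conjunction of inequalities between traces. One more variable, $\sinh(\sys(x)/2)$, expresses $dl_\gamma$ and $\Hess l_\gamma$ for all $\gamma\in S(x)$.

Let $\mathcal W$ be the set of weakly eutactic points of $B$.

\begin{lemma}\label{constants}
There is an integer $K\le E$ with the following property. Around each $q\in\mathcal W$ there are coordinates $y$, with $|\partial x/\partial y-\mathrm{Id}|\le1/2$, in which the hypotheses of Lemma \ref{local} hold for every $T\le\exp(-K^8)$, with
\[
\{f_i\}=\{l_\gamma-\sys(q)\}_{\gamma\in S(q)},\qquad \Phi=e^{s\,\sys(q)}Z_s .
\]
\end{lemma}

\begin{proof}
First, $\mathcal W$ is finite, by a standard convexity argument (compare \cite{Ba}). Suppose $q\ne q'$ in $\mathcal W$ have $S(q)=S(q')$. Along the Weil--Petersson geodesic from $q$ to $q'$, some shortest curve has nonnegative initial derivative. Strict convexity gives $\sys(q')>\sys(q)$. By symmetry this is absurd. So $q$ is determined by the subset $S(q)$ of $\Gamma$.

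Consider the real numbers $K_0\ge1$ for which the following hold at every $q\in\mathcal W$.
\begin{enumerate}
\item[(a)] $\tr_\gamma(q)\ge2\cosh(\sys(q)/2)+1/K_0$ for all $\gamma\in\Gamma\setminus S(q)$.
\item[(b)] There is a symmetric bilinear map $\mathsf A$, with values in $\mathbb R^{2\xi}$ and norm at most $K_0$, such that $\Hess l_\gamma+dl_\gamma\circ\mathsf A\ge1/K_0$ at $q$ for all $\gamma\in S(q)$.
\item[(c)] The covectors $dl_\gamma(q)$, $\gamma\in S(q)$, satisfy (i) and (ii) with constant $K_0$.
\end{enumerate}
Each condition holds for large $K_0$. For (b), take $\mathsf A$ to be minus the Christoffel symbol of the Weil--Petersson metric at $q$. For (i), use Hoffman's error bound \cite{Ho}: the distance to a polyhedral cone is at most a constant times the largest violation of its defining inequalities.

As $\mathcal W$ is finite, the admissible $K_0$ form a nonempty half-line. It is tame, since $\mathsf A$ has $O(\xi^3)$ entries and quantifiers over $\Gamma$ are finite conjunctions or disjunctions. By \eqref{tame} we may take $K_0\le E$.

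Set $x=q+y+\frac12\mathsf A(y,y)$. By (b) and \eqref{size}, we have $1/E\le\Hess f_i\le E$ on a ball of radius $1/E$. By (a), \eqref{size} and the definition of $\Gamma$, every curve outside $S(q)$ satisfies $l_\gamma-\sys(q)\ge1/E$ on such a ball. For the sum $R$ over those curves, \eqref{size} and Theorem \ref{buser}(3) give
\[
|dR|,\ |\Hess R|\le Es^2e^{-s/E}\qquad(s\ge3).
\]
Any sufficiently large $K$ of size $E$ now has the required properties.
\end{proof}

\begin{lemma}\label{near}
If $T\le1/E$, every critical point of $Z_s$ in $B$ lies within distance $\delta=K^{-6}/2$ of $\mathcal W$, in the coordinates $x$.
\end{lemma}

\begin{proof}
Put $\tr_{\min}=2\cosh(\sys/2)$ and
\[
\Delta(x)=\max_{|v|\le1}\ \min_{\gamma\in\Gamma}\ \bigl(\tr_\gamma(x)-\tr_{\min}(x)+d\tr_\gamma(v)\bigr).
\]
This function is continuous and nonnegative on $B$, and it vanishes exactly on $\mathcal W$. So it has a positive minimum on the compact set $\{x\in B:\dist(x,\mathcal W)\ge\delta\}$, unless that set is empty. The rational number $\delta$ has bit size at most $D$. By \eqref{tame}, the minimum is at least $1/E$.

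At a critical point put $w_\gamma=e^{-s(l_\gamma-\sys)}/\sinh(l_\gamma/2)$. Then $\sum w_\gamma\,d\tr_\gamma=0$, the sum being over all curves. By \eqref{size} and Theorem \ref{buser}(3), the curves outside $\Gamma$ contribute at most $Ee^{-s}$ to this sum. Also
\[
\sum_{\Gamma}w_\gamma\ge1/D,\qquad
\sum_\Gamma w_\gamma(\tr_\gamma-\tr_{\min})\le\sum_\Gamma(l_\gamma-\sys)e^{-s(l_\gamma-\sys)}\le T\,\#\Gamma .
\]
Bounding the minimum in $\Delta$ by the average with weights $w_\gamma$, we get $\Delta(x)\le ET$. For $T\le 1/E$, with a larger constant in $E$, this is less than the minimum above.
\end{proof}

\begin{proof}[Proof of Part II]
Take $T_1=e^{-E}$. By Lemmas \ref{thin} and \ref{near}, every critical point in $\mathcal T$ lies in a ball $|y|\le K^{-6}$ about a weakly eutactic point $q$ of some box. By Lemmas \ref{local} and \ref{constants}, that ball contains no critical point unless $q$ is eutactic. If $q$ is eutactic, it contains exactly one, $q_T$. This point is nondegenerate, its index is the rank of $q$, and it is at distance $O(T)$ from $q$. By Lemma \ref{thin}, every eutactic point lies in some box.

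The implicit function theorem and uniqueness show that $T\mapsto q_T$ is continuous on $(0,T_1]$. It tends to $q$ as $T\to0$. Two such branches that meet at one parameter coincide, by nondegeneracy and connectedness. Two branches with the same limit agree for small $T$, by uniqueness, and so coincide too. Hence $q\mapsto q_T$ is a bijection independent of the boxes. It is equivariant under the mapping class group and descends to $\mgn$.

The components of a nodal surface have smaller $\xi$, so the same $T_1$ works for them. By Part III, the boundary critical points are nondegenerate as well. The last assertion follows from Part I.
\end{proof}

\section{Degenerate critical points}\label{degenerate}

Let $X_N\in\mathcal M_{0,N}$ be the double of the regular ideal $N$-gon, where $N\ge7$. We compute part of the Hessian of $Z_s$ at $X_N$. In this section $C$, $c$ and implied constants are absolute and positive.

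\subsection{Doubled ideal polygons}
Represent the vertices of an ideal polygon by $v_p=(\cos\theta_p,\sin\theta_p)$, where $\theta_0<\dots<\theta_N=\theta_0+\pi$. Put $\lambda_{p,q}=|\sin(\theta_p-\theta_q)|$; these are $\lambda$-lengths in the sense of Penner \cite{Pe}. Let $e_j$ be the side joining vertices $j$ and $j+1$.

Suppose a closed geodesic $\gamma$ on the double crosses $m$ sides in cyclic succession. Then
\begin{equation}\label{poly}
\tr_\gamma=\sum_{p_1,\dots,p_m}\ \prod_{i=1}^m\frac{\lambda_{\bar p_i,p_{i+1}}}{\lambda_{p_i,\bar p_i}},
\end{equation}
where $p_i$ ranges over the two endpoints of the $i$th side and $\bar p_i$ is the other endpoint. Indeed, the holonomy is the product of the reflections in these sides. The reflection in $e_j$ is
\[
w\mapsto\frac{\det(w,v_{j+1})v_j+\det(w,v_j)v_{j+1}}{\det(v_j,v_{j+1})}.
\]
Expand the trace of the product. For endpoints $p,q$ of two distinct sides, a nonzero $\det(v_p,v_q)$ has a sign that depends only on the order of the sides. So all nonzero terms have the same sign, which proves \eqref{poly}.

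Let $\gamma_j$ be the curve that crosses only $e_{j-1}$ and $e_{j+1}$. Formula \eqref{poly} and Ptolemy's relation give
\begin{equation}\label{cross}
l_{\gamma_j}=\Lambda(u_j),\qquad \Lambda(u)=4\arccosh e^{u/2},\qquad
u_j=\log\frac{\lambda_{j-1,j+1}\lambda_{j,j+2}}{\lambda_{j-1,j}\lambda_{j+1,j+2}}.
\end{equation}

Put $\alpha=\pi/N$ and $\theta_p=\alpha(p+\phi_p)$, with $\phi\in\mathbb R^{\mathbb Z/N}$. Then $X_N$ corresponds to $\phi=0$. Write $\partial_p=\partial/\partial\phi_p$, and let $\|p-q\|$ be the cyclic distance.

\begin{lemma}\label{polygon}
On $X_N$, the curves $\gamma_j$ have length $l_0=4\arccosh(2\cos\alpha)$, and every other curve has length at least $l_0+c$. For every curve $\gamma$ and $\operatorname{Re}s\ge3$,
\[
\sum_{p,q}\bigl|\partial_p\partial_qe^{-sl_\gamma}\bigr|\le C|s|^2l_\gamma^2e^{-l_\gamma\operatorname{Re}s}.
\]
The terms with $\|p-q\|>Ce^{l_\gamma/4}$ vanish.
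\end{lemma}

\begin{proof}
Put $[w]=\sin(w\alpha)/\sin\alpha$. By \eqref{poly} with $m=2$, two sides at cyclic distance $w\ge2$ are at hyperbolic distance $2\arccosh[w]$. Fold $\gamma$ into the polygon. If it meets both sides, then $l_\gamma\ge4\arccosh[w]$. Since $[w]\ge2w/\pi$ for $w\le N/2$, this proves the last assertion.

If $\gamma$ meets two sides at cyclic distance at least $3$, then $l_\gamma\ge4\arccosh[3]\ge l_0+c$. Otherwise it meets only sides among three consecutive ones, $e_{j-1},e_j,e_{j+1}$. It then lies in a disc with two punctures, and so equals $\gamma_j$.

Outside the cusp neighborhoods of Theorem \ref{buser}(1), distinct sides are at distance at least $c$. Hence $m\le Cl_\gamma$. The first and second partial derivatives of each $\log\lambda_{p,q}$ are bounded by $C$. Positivity in \eqref{poly} therefore gives
\[
\sum_p|\partial_p\tr_\gamma|\le Cm\tr_\gamma,\qquad \sum_{p,q}|\partial_p\partial_q\tr_\gamma|\le Cm^2\tr_\gamma .
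\]
Since $l_\gamma\ge l_0$, the remaining estimate follows from the chain rule.
\end{proof}

\subsection{The Hessian}
The function $Z_s$ is invariant under the symmetries of $X_N$. Consider the reflection exchanging the two halves. Its $+1$ eigenspace in $T_{X_N}\mathcal T$ is the tangent space to the doubled polygons. This is the space of vectors $\phi$ modulo the Fourier modes $0,\pm1$, which are the infinitesimal M\"obius transformations. Rotation fixes no nonzero vector in it.

It follows that $X_N$ is critical for every $s>0$. Its Hessian splits along the two eigenspaces of the reflection, and in the variables $\phi$ it is a circulant matrix. Define
\[
h_N(\omega,s)=\frac1N\sum_\gamma\sum_{p,q}\partial_p\partial_qe^{-sl_\gamma}\,\cos\bigl(2\omega\|p-q\|\bigr).
\]
For $\omega=k\alpha$, this is the eigenvalue on the mode $\phi_p=e^{2\sqrt{-1}\,\omega p}$. So \emph{$X_N$ is degenerate whenever $h_N(k\alpha,s)=0$ for an integer $k$ with $2\le k\le N/2$.}

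By Lemma \ref{polygon} and Theorem \ref{buser}(3), $h_N$ is holomorphic in $\operatorname{Re}s>3$. In that half-plane, for real $\omega$,
\begin{equation}\label{lip}
|h_N|+|\partial_\omega h_N|\le C|s|^2 .
\end{equation}

\begin{lemma}\label{symbol}
Let $\omega=k\alpha$ with $2\le k\le N/2$, and let $s\ge3$. Put
\[
\sigma=\sin^2\omega-\sin^2\alpha,\qquad \nu=\frac{8\alpha^2\sin^2\omega}{\sin^2\alpha\cos^2\alpha}.
\]
Then
\begin{equation}\label{sym}
\frac{h_N(\omega,s)}{se^{-sl_0}\nu\sigma}=2\bigl(s\Lambda'^2-\Lambda''\bigr)\sigma-\Lambda'+O\bigl(se^{-cs}\omega^{-4}\bigr).
\end{equation}
Here $\Lambda'$ and $\Lambda''$ are evaluated at $u=\log(4\cos^2\alpha)$. As $N\to\infty$, they tend to $4/\sqrt3$ and $-2/(3\sqrt3)$.
\end{lemma}

\begin{proof}
Differentiate \eqref{cross} along the mode $\phi$. This gives
\begin{align*}
|du_j(\phi)|&=4\alpha\sin\omega\,\bigl|2\cos^2\omega\cot2\alpha-\cos2\omega\cot\alpha\bigr|=\frac{4\alpha\,\sigma\sin\omega}{\sin\alpha\cos\alpha},\\
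\Hess u_j(\phi,\bar\phi)&=8\alpha^2\Bigl(\frac{\sin^2\omega}{\sin^2\alpha}-\frac{\sin^22\omega}{\sin^22\alpha}\Bigr)=\nu\sigma .
\end{align*}
In particular $|du_j(\phi)|^2=2\nu\sigma^2$. The $N$ curves $\gamma_j$ therefore contribute
\[
e^{-sl_0}\bigl((s^2\Lambda'^2-s\Lambda'')\,2\nu\sigma^2-s\Lambda'\nu\sigma\bigr)
\]
to $h_N$. By Lemma \ref{polygon} and Theorem \ref{buser}(3), the other curves contribute $O(s^2e^{-s(l_0+c)})$. Finally, $\nu$ and $\sigma$ are both comparable to $\omega^2$, because $2\alpha\le\omega\le\pi/2$.
\end{proof}

\begin{proof}[Proof of Part IV]
Join $g$ pairs of cusps of $X_N$ into nodes, where $N=2g+n$. This gives a point of $\mgnb$. By Part III, for $T<1$ it is critical, and it is degenerate whenever $X_N$ is. So it suffices to find zeros of the functions $h_N(k\alpha,\cdot)$.

(1) Take $k=2$ and $s=tN^2$, with $t>0$ fixed. Then $N^2\sigma\to3\pi^2$. The right side of \eqref{sym} tends to $32\pi^2t-4/\sqrt3$, which changes sign at $t=1/(8\sqrt3\,\pi^2)$. The intermediate value theorem gives the claim.

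(2) Choose an absolute $s_*>3$ large enough that \eqref{sym} implies the following. For each $s\ge s_*$ and all sufficiently large $N$,
\[
h_N(k\alpha,s)<0\ \text{ if }\ \frac1{10\sqrt s}\le k\alpha\le\frac1{5\sqrt s},\qquad h_N(\lfloor N/2\rfloor\alpha,s)>0 .
\]
This is possible because, in the first range, the main term of \eqref{sym} is below $-1$ and the error is $O(s^3e^{-cs})$. In the second case $\sigma\to1$ and the error is $O(se^{-cs})$. Put $T_*=1/s_*$.

Let $J'\subset(s_*,\infty)$ be an open interval, and fix $s_1\in J'$. Suppose that, for infinitely many $N$, none of the functions $h_N(k\alpha,\cdot)$ with $2\le k\le N/2$ vanishes on $J'$. Each of them then has constant sign on $J'$. Comparing signs at $s_1$, we find for these large $N$ a mode $\omega_N=k_N\alpha\ge1/(10\sqrt{s_1})$ with
\[
h_N(\omega_N,s)<0<h_N(\omega_N+\alpha,s)\qquad\text{for all } s\in J'.
\]
By \eqref{lip}, $h_N(\omega_N,\cdot)\to0$ on $J'$. These holomorphic functions are locally uniformly bounded. By Vitali's theorem, they tend to $0$ on the whole half-plane $\operatorname{Re}s>3$.

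But $\omega_N$ is bounded below. So for a fixed large real $s$, \eqref{sym} bounds $h_N(\omega_N,s)$ below by a positive number independent of $N$. This is a contradiction. Hence $J'$ contains a degenerate parameter for every large $N$. Only finitely many $(g,n)$ have a given value of $2g+n$, which completes the proof.
\end{proof}

\section*{Table of notation}
\begin{center}
\begin{tabular}{rl}
\toprule
$s$, $Z_s$ & $1/T$, and the sum $\sum e^{-sl_\gamma}$\\
$\xi$, $N$ & $3g-3+n$, and $2g+n$\\
$\mu$ & $1$ in positive genus, $2$ in genus zero\\
$\beta_i$, $\ell_i$, $\tau_i$, $z_i$ & pants curves, lengths, twists, nodal coordinates\\
$\tr_\gamma$, $S(X)$ & $2\cosh(l_\gamma/2)$, and the set of shortest curves\\
$D$, $E$ & bounds of the form $\exp(C\xi^C)$ and $\exp\exp(C\xi^C)$\\
$X_N$, $h_N$ & doubled regular ideal $N$-gon, and its Hessian eigenvalues\\
\bottomrule
\end{tabular}
\end{center}

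\begin{thebibliography}{BPR}
\bibitem[Ak]{Ak} H. Akrout, \emph{Singularit\'es topologiques des systoles g\'en\'eralis\'ees}, Topology 42 (2003), 291--308.
\bibitem[Ba]{Ba} C. Bavard, \emph{Systole et invariant d'Hermite}, J. Reine Angew. Math. 482 (1997), 93--120.
\bibitem[Be]{Be} L. Bers, \emph{Simultaneous uniformization}, Bull. Amer. Math. Soc. 66 (1960), 94--97.
\bibitem[BPR]{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in real algebraic geometry}, 2nd ed., Springer, 2006.
\bibitem[BS]{BS} J. Birman and C. Series, \emph{Geodesics with bounded intersection number on surfaces are sparsely distributed}, Topology 24 (1985), 217--225.
\bibitem[Bu]{Bu} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.
\bibitem[Ch1]{Ch1} C. Chen, \emph{Morse theory on moduli of curves}, arXiv:2307.16119.
\bibitem[Ch2]{Ch2} C. Chen, \emph{Index gap of the systole function}, arXiv:2309.05801.
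\bibitem[Ch3]{Ch3} C. Chen, \emph{Stability phenomena in Deligne--Mumford compactifications via Morse theory}, arXiv:2511.13695.
\bibitem[Ga]{Ga} Y. Gao, \emph{An upperbound for the number of critical points of the systole function on the surface moduli space}, arXiv:2105.06739.
\bibitem[Ho]{Ho} A. J. Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Res. Nat. Bur. Standards 49 (1952), 263--265.
\bibitem[LG]{LG} V. Le Guilloux, \emph{Integrals of general geometric random variables on the moduli space of hyperbolic surfaces}, arXiv:2605.23626.
\bibitem[Mi]{Mi} M. Mirzakhani, \emph{Growth of the number of simple closed geodesics on hyperbolic surfaces}, Ann. of Math. 168 (2008), 97--125.
\bibitem[Ok]{Ok} T. Okai, \emph{Effects of a change of pants decompositions on their Fenchel--Nielsen coordinates}, Kobe J. Math. 10 (1993), 215--223.
\bibitem[Pe]{Pe} R. C. Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. 113 (1987), 299--339.
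\bibitem[PH]{PH} R. C. Penner with J. L. Harer, \emph{Combinatorics of train tracks}, Princeton University Press, 1992.
\bibitem[Ri]{Ri} G. Riera, \emph{A formula for the Weil--Petersson product of quadratic differentials}, J. Anal. Math. 95 (2005), 105--120.
\bibitem[Sch]{Sch} P. Schmutz Schaller, \emph{Systoles and topological Morse functions for Riemann surfaces}, J. Differential Geom. 52 (1999), 407--452.
\bibitem[W1]{W1} S. Wolpert, \emph{Geodesic length functions and the Nielsen problem}, J. Differential Geom. 25 (1987), 275--296.
\bibitem[W2]{W2} S. Wolpert, \emph{Behavior of geodesic-length functions on Teichm\"uller space}, J. Differential Geom. 79 (2008), 277--334.
\end{thebibliography}

\end{document}
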